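\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\Large Deterministic Random Walks on Nonamenable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Propp machine imitates a random walk by letting every vertex deal out its
chips in cyclic order. On grids, the number of chips on a vertex stays within a
constant of its expectation under the random walk. Cooper, Doerr, Friedrich and
Spencer (2010) found deviations $\Omega(\sqrt{kT})$ after $T$ steps on the
$k$-regular tree, and asked which graphs behave in which way.

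We prove that the deviations are unbounded on \emph{every} nonamenable graph,
and on every graph on which the random walk has positive speed. They always grow
faster than $\log T$. A logarithmic rate cannot be avoided, since there are
nonamenable graphs on which they are $O(\log^{2+\ee}T)$. They reach order
$\sqrt T$ on all nonamenable trees and on large classes of Cayley graphs. On the
$k$-regular tree their exact order is $k^{3/2}\sqrt T$.
\end{abstract}

\section{Introduction}

In the rotor-router model~\cite{PDDK}, also called the Propp machine, each vertex
of a graph passes its chips to its neighbors one after another in a fixed cyclic
order. The \emph{single vertex discrepancy} measures how well this imitates a
random walk. It is the difference between the number of chips on a vertex after
$T$ rounds and the number expected there if all chips had walked at random.

Cooper and Spencer~\cite{CS} proved that on $\Z^d$ this difference is bounded
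uniformly in the vertex, the time, the rotors and the chips. They need all chips
to start in one class of the bipartition, and this cannot be
dropped~\cite{FKK}. Cooper, Doerr, Friedrich and Spencer~\cite{CDFS} showed that
on the $k$-regular tree, $k\ge3$, such configurations can have discrepancy
$\Omega(\sqrt{kT})$. They posed the problem of understanding which graphs have
bounded discrepancy. Later work on general graphs concerns finite ones. It gives
upper bounds in terms of size or spectral gap, together with lower bounds for
particular constructions and for nonbipartite graphs of large odd
girth~\cite{BKKMU,KKM}.

We show that the divergence found in~\cite{CDFS} needs neither a tree nor any
symmetry. If a graph is nonamenable, or if its random walk has positive speed,
then the largest discrepancy within $T$ rounds grows faster than $\log T$
(Theorem~\ref{thm:speed} and Corollary~\ref{cor:main}). One might expect the rate
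$\sqrt T$ to persist as well. It does on all nonamenable trees, and on all Cayley
graphs of nonelementary hyperbolic groups or of $\mathrm{SL}_n(\Z)$, $n\ge2$
(Theorems~\ref{thm:trees} and~\ref{thm:groups}). On the regular tree we gain a
factor $k$ over the bound of~\cite{CDFS}, which is optimal. In general, however,
the expectation is false. We construct nonamenable graphs of maximum degree five
with discrepancy $O(\log^{2+\ee}T)$ (Theorem~\ref{thm:slow}).

The proof in~\cite{CDFS} uses exact path counts and a forcing theorem that
prescribes all chip numbers modulo $k$. Neither is available on a general graph.
For instance, forcing fails when two vertices have the same neighbors. We instead
arrange the rotors so that a perturbation of the chips never reaches a given
vertex, although the random walk carries it there (Theorem~\ref{thm:shield}).

This argument has two precursors. Bampas et al.~\cite{BGHIKK} showed that on any
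finite graph suitable rotors delay a single chip for a time proportional to the
number of edges times the diameter. Berenbrink et al.~\cite{BKKMU} used stationary
flows built from the distance to a vertex to show that rounding schemes less fair
than the Propp machine can get stuck. We use such a flow as a barrier for the
cumulative numbers of chips sent by the Propp machine itself.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a connected, locally finite simple graph with at least
one edge, and $d_x$ is the degree of $x$. Given an origin $o$, we write
$|x|=\dist(o,x)$. The simple random walk $(X_t)$ has transition matrix $P$, and
$p_t(x,y)=P^t(x,y)$. We often use the identity $d_xp_t(x,y)=d_yp_t(y,x)$. The
letters $c,C$ denote positive constants that may change from line to line.

In the \emph{Propp machine}, each vertex has a \emph{rotor sequence}, which is a
cyclic order of its neighbors, and a rotor pointing to one of them. In one round
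every vertex sends out all its chips. Each chip follows the rotor, which then
advances by one position. We write $f(x,t)$ for the number of chips on $x$ after
$t$ rounds. The \emph{linear machine} gives the corresponding expectation
$E(x,t)=\sum_yf(y,0)p_t(y,x)$.

Let $q=2$ if $G$ is bipartite and $q=1$ otherwise. On a bipartite graph we admit
only \emph{even} configurations, in which all chips lie in one class. Let
$D_o(T)$ be the supremum of $|f(o,T)-E(o,T)|$ over all rotor sequences, initial
rotor directions and admissible initial configurations, and put
\[
 D(T)=\sup_{o\in V}\ \max_{t\le T}D_o(t).
\]
The theorem of Cooper and Spencer says that $D$ is bounded on $\Z^d$.

We compare the discrepancy with two quantities that depend only on the walk:
\begin{align*}
 b_o(t)&=\sum_x|p_{t+q}(o,x)-p_t(o,x)|,\\
 S_o(t)&=\sum_x\dist(o,x)\,\big(p_{t+q}(o,x)-p_t(o,x)\big)_+ .
\end{align*}
Since $P$ is stochastic, $b_o(t)$ is nonincreasing in $t$. For every $r>0$,
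\begin{equation}\label{eq:Sb}
 S_o(t)\ge r\big(\tfrac12b_o(t)-\Pr\nolimits_o(|X_{t+q}|<r)\big).
\end{equation}

The graph is \emph{nonamenable} if $\Phi:=\inf_A|\partial A|/\sum_{x\in A}d_x>0$.
Here $A$ ranges over the finite nonempty vertex sets, and $\partial A$ is the set
of edges leaving $A$. If in addition all degrees are at most $k$, then Cheeger's
inequality gives $p_t(o,x)\le\sqrt k\,\varrho^t$ with $\varrho=\varrho(\Phi)<1$
\cite[Section~10]{Woess}. A ball of radius $r$ has at most $k^{r+1}$ vertices.
Hence
\begin{equation}\label{eq:ballistic}
 \Pr\nolimits_o(|X_t|<vt)\le Ce^{-ct}
\end{equation}
with $v,c,C>0$ depending only on $k$ and $\Phi$.

\section{Shielding Theorem}

All our lower bounds come from the following inequality, which holds on every
graph.

\begin{thm}[Shielding Theorem]\label{thm:shield}
Let $o\in V$ and $T\ge0$. Suppose that in the rotor sequence of each vertex, the
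neighbors closer to $o$ are consecutive. Then there are initial rotor directions
and an admissible configuration with $f(x,0)\le2(T+2)d_x$ for all $x$ such that
\[
 E(o,T)-f(o,T)\ \ge\ d_o\,\big(S_o(T)-3\big).
\]
\end{thm}

Such rotor sequences exist on every graph. On trees and on graphs of maximum
degree three, all rotor sequences qualify.

\begin{proof}
List the neighbors of $x$ as $y_1,\dots,y_{d_x}$, following the rotor sequence,
so that those closer to $o$ come last. Let $N_{xy}(n)$ be the number of chips
that $y$ receives when $x$ sends $n$ chips, starting with $y_1$. This function is
nondecreasing, and
\[
 N_{xy}(n+d_x)=N_{xy}(n)+1,\qquad |N_{xy}(n)-n/d_x|\le1 .
\]
For $u\colon V\to\N_0$ put $(\mathcal Nu)(y)=\sum_{x\sim y}N_{xy}(u(x))$. The map
$\mathcal N$ is monotone and fixes the function $x\mapsto Bd_x$ for every
$B\in\N_0$. It also fixes
\[
 W(x):=\sum_{y\sim x}\min(|x|,|y|).
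\]
Indeed, $\min(|x|,|y_i|)$ is nonincreasing in $i$ and varies by at most one.
Therefore $N_{xy}(W(x))=\min(|x|,|y|)$, which is symmetric in $x$ and $y$. Note
that $W(o)=0$ and $d_x(|x|-1)\le W(x)\le d_x|x|$.

Let $V_t=\{x:|x|\equiv T-t\pmod q\}$, $B=T+2$ and
\[
 A=\{x:p_{T+q}(o,x)>p_T(o,x)\}\subseteq V_0 .
\]
Define $u_0=W\one_A$ and $u_{t+1}=\mathcal Nu_t$. Then $u_t$ vanishes outside
$V_t$, and monotonicity gives
\begin{equation}\label{eq:barrier}
 0\le u_t(x)\le\min\big(W(x),Bd_x\big)\qquad\text{for all $x$ and $t$.}
\end{equation}

We claim that the nonnegative integers
\[
 f(x,t)=\big(u_{t+q}(x)-u_t(x)+Bd_x\big)\one_{V_t}(x)
\]
form a run of the Propp machine, in which the rotor of $x\in V_t$ stands $u_t(x)$
positions beyond $y_1$ at time $t$. The cases $0\le t<q$ of this rule define the
initial directions. If the claim holds up to time $t$, then $x\in V_t$ sends
\[
 N_{xy}(u_{t+q}(x))-N_{xy}(u_t(x))+B
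\]
chips to its neighbor $y$. Summing over $x\sim y$ gives $f(y,t+1)$. The rotor of
$x$ ends $u_{t+q}(x)$ positions beyond $y_1$ and stays there until time $t+q$.
This proves the claim.

By~\eqref{eq:barrier}, $u_t(o)=0$ for all $t$, so $f(o,T)=Bd_o$. In the linear
machine, the terms $Bd_x$ also contribute exactly $Bd_o$ to $E(o,T)$. Furthermore,
$u_q=u_0P^q+\eta$ as row vectors, with $|\eta(x)|\le qd_x$. Consequently
\begin{align*}
 E(o,T)-f(o,T)&=\sum_x\big(u_q(x)-u_0(x)\big)p_T(x,o)\\
 &\ge d_o\sum_{x\in A}\frac{W(x)}{d_x}\big(p_{T+q}(o,x)-p_T(o,x)\big)-2d_o .
\end{align*}
The theorem follows from $W(x)/d_x\ge|x|-1$.
\end{proof}

\section{Reduction to the Random Walk}

We next add an upper bound. On a bipartite nonamenable graph of bounded degree,
the two bounds together determine $\max_{t\le T}D_o(t)$ up to a factor
$O(\log T)$. The upper bound is a bipartite version of the summation by parts
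used in~\cite{BKKMU}.

\begin{thm}\label{thm:reduction}
Let $T\ge1$.
\begin{enumerate}
\item[(a)] If $G$ is nonamenable and has bounded degree, then
$D_o(T)\ge c\,T\,b_o(T)-C$, with constants depending only on $G$.
\item[(b)] If $G$ is bipartite, then $D_o(T)\le d_o\big(2+\sum_{t<T}b_o(t)\big)$.
If all degrees are at most $k$, this is at most $Ck^{3/2}\sqrt T$ with an
absolute constant $C$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:shield}, \eqref{eq:Sb} with $r=vT$,
and~\eqref{eq:ballistic}.

For (b), let $e_t(y)=f(y,t)-\sum_xf(x,t-1)p_1(x,y)$. Then
\begin{equation}\label{eq:errors}
 f(o,T)-E(o,T)=\sum_{t=1}^T\sum_ye_t(y)\,p_{T-t}(y,o).
\end{equation}
In any time interval, each neighbor sends $y$ its fair share up to one chip. So
the sum of $e_t(y)$ over the interval is at most $d_y$ in absolute value. As the
configuration is even, every second term of this sum vanishes. Hence
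$\sigma_t:=e_t+e_{t-2}+\cdots$ satisfies $|\sigma_t(y)|\le d_y$. Insert
$e_t=\sigma_t-\sigma_{t-2}$ in~\eqref{eq:errors}. With $p_{-1}=p_{-2}=0$, the
right side becomes
\[
 \sum_{t=1}^T\sum_y\sigma_t(y)\big(p_{T-t}(y,o)-p_{T-t-2}(y,o)\big),
\]
and the first bound follows.

If the degrees are at most $k$, with $k\ge2$, then
$P^2=\frac1kI+(1-\frac1k)P'$ for a stochastic matrix $P'$. Thus $b_o(2n)$ is at
most the $\ell^1$-distance of the binomial laws with $n$ and $n+1$ trials and
success probability $1-1/k$. By unimodality, this distance is at most twice the
largest atom of the first law, which is $O(\sqrt{k/(n+1)})$. Summing gives the
second bound.
\end{proof}

\section{Divergence at Positive Speed}

This section contains our main result. It makes no assumption on the degrees, and
it involves the walk from just one vertex at just one time.

\begin{thm}\label{thm:speed}
For every $v\in(0,1]$ there is a constant $C_v$ with the following property. If
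$\Ex_o|X_T|\ge vT$ for some vertex $o$ of $G$ and some $T\ge1$, then
\[
 \sum_{j\ge1,\ 4^j\le T}\frac1{4+D(4^j)}\ \le\ C_v .
\]
In particular, $D(T)\ge\lfloor\log_4T\rfloor/C_v-4$.
\end{thm}

\begin{cor}\label{cor:main}
If $G$ is nonamenable, or if $\limsup_t\Ex_o|X_t|/t>0$ for some vertex $o$, then
$D(T)/\log T\to\infty$.
\end{cor}

The idea is to give a larger and larger reward to walks that get far away early.
If the discrepancy is small on some time scale, then doubling the reward at that
scale speeds the walk up noticeably. As the travel time cannot become negative,
this is not possible on too many scales.

In this section constants depend only on $v$. Put
\[
 M(t)=1+\sup_x\max_{u\le t}S_x(u).
\]
This is finite, and $M(t)\le4+D(t)$ by Theorem~\ref{thm:shield}. For even $s$ with
$s\le n\le t$, telescoping gives
\begin{equation}\label{eq:lag}
 \sum_{y:\,\dist(x,y)\ge r}\big(p_n(x,y)-p_{n-s}(x,y)\big)_+\le\frac{sM(t)}r .
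\end{equation}

Let $R=vT/2$, and let $\tau$ be the first time at which $|X_t|\ge R$. Since
$|X_T|\le T$, the hypothesis yields $\Pr_o(\tau\le T)\ge v/2$. For $\alpha>0$
define
\[
 \phi_\alpha(x)=\Ex_xe^{-\alpha\tau},\qquad
 \gamma(\alpha)=-\alpha^{-1}\log\phi_\alpha(o).
\]
Then $0<\phi_\alpha\le1$ and $P\phi_\alpha\le e^\alpha\phi_\alpha$, and
$\phi_\alpha(x)=1$ if $|x|\ge R$. Moreover
$\phi_\alpha(o)\ge\frac v2e^{-\alpha T}$. With the Cauchy--Schwarz inequality we
get
\begin{equation}\label{eq:gamma}
 0\le\gamma(2\alpha)\le\gamma(\alpha)\le T+\alpha^{-1}\log(2/v).
\end{equation}

Fix $j\ge1$ with $4^j\le T$, and write $\alpha=2^{-j}$ and $M=M(4^j)$. Let
$\delta=v/48$, let $s$ be the least even integer with
$s\ge\alpha^{-1}\log(3/\delta)$, and put
\[
 r=9Ms/\delta^2,\qquad n=\lceil16r/v\rceil .
\]
Then $s\le n\le C_0M/\alpha$ for a constant $C_0$. We call $j$ \emph{good} if
$C_0M\le2^j$. In this case $n\le4^j$. Finally, consider the matrix
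\[
 Q(x,y)=e^{-\alpha}p_1(x,y)\sqrt{\phi_{2\alpha}(y)/\phi_{2\alpha}(x)} .
\]
Its row sums are at most one, again by Cauchy--Schwarz.

\begin{lem}\label{lem:block}
If $j$ is good, then $\sum_yQ^n(x,y)\,e^{\dist(x,y)/n}\le e^{v/8}$ for all $x$.
\end{lem}

\begin{proof}
We have $Q^n(x,y)=p_n(x,y)\omega(y)$ with
$\omega(y)=e^{-\alpha n}\sqrt{\phi_{2\alpha}(y)/\phi_{2\alpha}(x)}$. Since
$\sum_yp_n(x,y)\omega(y)^2\le1$, the vertices with $\omega(y)>3/\delta$ have
$Q^n(x,\cdot)$-mass at most $\delta/3$. By~\eqref{eq:lag}, the remaining vertices
at distance at least $r$ from $x$ have mass at most
\[
 \sum_yp_{n-s}(x,y)\omega(y)+\frac3\delta\cdot\frac{sM}r
 =e^{-\alpha s}\sum_yQ^{n-s}(x,y)+\frac\delta3\le\frac{2\delta}3 .
\]
No mass lies at distance greater than $n$. The sum in the lemma is therefore at
most $e^{r/n}+e\delta\le e^{v/16}+v/16\le e^{v/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
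We show that $\sum_j1/M(4^j)\le C$. We may assume that $e^{-\sqrt T}\le v/4$. The
indices that are not good contribute at most $\sum_jC_02^{-j}\le C_0$.

Let $j$ be good and $t\le2T$. Split $t$ steps into blocks of length $n$ and one
shorter block, which costs a factor of at most $e$. Lemma~\ref{lem:block} and the
triangle inequality give
\[
 \sum_{|y|\ge R}Q^t(o,y)\le e^{-R/n}\cdot e\cdot e^{(v/8)(2T/n)}=e^{1-vT/(4n)} .
\]
The left side equals $e^{-\alpha t}\Pr_o(|X_t|\ge R)/\sqrt{\phi_{2\alpha}(o)}$.
Hence
\begin{align*}
 \phi_\alpha(o)&\le e^{-2\alpha T}+\sum_{t\le2T}e^{-\alpha t}\Pr\nolimits_o(|X_t|\ge R)\\
 &\le e^{-2\alpha T}+3T\,e^{1-vT/(4n)}\sqrt{\phi_{2\alpha}(o)} .
\end{align*}
Since $\alpha T\ge\sqrt T$, the first term is at most $\phi_\alpha(o)/2$. Taking
logarithms and using $\alpha n\le C_0M$, we obtain
\[
 \gamma(2^{-j})-\gamma(2^{-j+1})\ \ge\ \frac{vT}{4C_0M(4^j)}-2^j\log(20T).
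\]
By~\eqref{eq:gamma}, the differences on the left are nonnegative for all $j$, and
their sum over $4^j\le T$ is at most $CT$. The terms $2^j\log(20T)$ add up to at
most $2\sqrt T\log(20T)\le CT$. So the good indices also contribute at most a
constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Under the speed hypothesis, the series $\sum_j1/(4+D(4^j))$ converges. Its terms
are nonincreasing, so they are $o(1/j)$, which is the claim.
By~\eqref{eq:ballistic}, this covers nonamenable graphs of bounded degree.

Now let $G$ be nonamenable with unbounded degrees. Apply the definition of $\Phi$
to the set consisting of a vertex $o$ and its neighbors of degree one. It shows
that $o$ has at least $\Phi d_o$ neighbors of degree two or more. Put one chip on
each of them and point their rotors to $o$. This gives $D_o(1)\ge\Phi d_o/2$, so
$D(1)=\infty$.
\end{proof}

The corollary also covers amenable graphs such as the Cayley graphs of the
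lamplighter group over $\Z^3$, on which the walk has positive speed~\cite{KV}.
Theorem~\ref{thm:speed} applies to finite graphs as well. On a bounded-degree
expander with $n$ vertices, the proof of~\eqref{eq:ballistic} remains valid for
$t\le c\log n$, because the ball of radius $t$ has at most $n/2$ vertices. Hence
every such expander has discrepancy $\Omega(\log\log n)$.

\section{Fast Divergence}

On many graphs the position of the walk reveals the time $t$ up to an error
$O(\sqrt t)$. We show that the discrepancy then has order at least $\sqrt T$, at
every vertex and at every large time. By Theorem~\ref{thm:reduction}(b), this is
optimal on bipartite graphs of bounded degree.

\begin{thm}\label{thm:trees}
Let $G$ be a tree with arbitrary fixed rotor sequences, and let $o\in V$.
\begin{enumerate}
\item[(a)] If $G$ is nonamenable, then for every large $T$ there are rotor
directions and an even configuration with discrepancy at least
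$c(\Phi)\,d_o\sqrt T$ at $o$ at time $T$.
\item[(b)] If all degrees are at least $k\ge3$, the same holds with the bound
$c\,d_o\sqrt{kT}$ for all $T\ge\max(k,C)$.
\item[(c)] If $G$ is $k$-regular, $k\ge3$, and $T\ge\max(2k,C)$, then for any
initial rotor directions the largest discrepancy of an even configuration at $o$
at time $T$ is $\Theta(k^{3/2}\sqrt T)$.
\end{enumerate}
The constants in (b) and (c) are absolute.
\end{thm}

An upper bound $O(\sqrt{kT})$ is mentioned without proof in~\cite{CDFS}. By (c) it
is valid for fixed $k$ only. The factor $k$ is lost there when the sum of the
contributions is estimated.

\begin{thm}\label{thm:groups}
Let $\Gamma$ be a finitely generated group. Suppose that some quotient of $\Gamma$
is acylindrically hyperbolic, or is a Zariski dense subgroup of
$\mathrm{SL}_n(\R)$ with $n\ge2$. Then $D_o(T)=\Omega(\sqrt T)$ on the Cayley
graph of $\Gamma$ for every finite symmetric generating set.
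\end{thm}

Both theorems rest on the following lemma.

\begin{lem}\label{lem:clock}
Let $F\colon V\to\R$ and $0<\ell\le w\le\ell T/4$. If
$\Pr_o(|F(X_t)-\ell t|\ge w)\le\frac14$ for $T\le t\le2T$, then
$b_o(T)\ge\ell/(4w)$.
\end{lem}

\begin{proof}
Let $m$ be the least even integer with $m\ge2w/\ell$, so $m\le4w/\ell\le T$. The
set $\{F\ge\ell T+w\}$ has probability at most $\frac14$ at time $T$ and at least
$\frac34$ at time $T+m$. Thus
$1\le\|p_{T+m}(o,\cdot)-p_T(o,\cdot)\|_1\le m\,b_o(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $0<\ell\le\Phi$. Give each edge capacity one. By the max-flow min-cut theorem,
the vertices $x$ of any finite set can simultaneously send $\ell d_x$ units of flow
to its complement. By compactness, there is an antisymmetric function $\vartheta$
on the directed edges with $|\vartheta|\le1$ and
$\sum_{y\sim x}\vartheta(x,y)=\ell d_x$ for all $x$.

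Since $G$ is a tree, $\vartheta(x,y)=F(y)-F(x)$ for a function $F$ with $F(o)=0$.
Then $F(x)\le|x|$, and $F(X_t)-\ell t$ is a martingale of variance at most
$(1-\ell^2)t$. By Chebyshev's inequality, the probability bound in
Lemma~\ref{lem:clock} holds whenever $w^2\ge8(1-\ell^2)T$. It also follows that
$\Pr_o(|X_{T+2}|<\ell T/2)\le C/(\ell^2T)$. If $\ell\le w\le\ell T/4$, then
\eqref{eq:Sb} gives
\[
 S_o(T)\ge\frac{\ell^2T}{16w}-\frac C\ell .
\]
For (a), take $\ell=\Phi$ and $w=\sqrt{8T}$, and apply Theorem~\ref{thm:shield}.
In (b), a finite set $A$ spans fewer than $|A|$ edges, so $\Phi\ge1-2/k$. Take
$\ell=1-2/k\ge\frac13$ and $w=\sqrt{32T/k}$.

The upper bound in (c) is Theorem~\ref{thm:reduction}(b). For the lower bound we
use \cite[Theorem~1]{CDFS}. It states that on the $k$-regular tree, for any
initial rotors, the residues $f(x,t)\bmod k$ at all pairs $(x,t)$ of the
appropriate parity can be prescribed by the choice of an even configuration.

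Take the run given by (b) for time $T-2$. Prescribe the residues at times $0$ and
$1$ so that all rotors are turned to the initial directions of that run. From time
$2$ on, prescribe the residues of that run, delayed by two rounds. The errors
$e_t$ in~\eqref{eq:errors} depend only on rotors and residues. So the two
discrepancies differ only by the terms $t=1,2$, each of which is at most $k$ in
absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The walk projects to a finitely supported symmetric walk $(\bar X_t)$ whose steps
generate the quotient. There are a function $F$ and a number $\ell>0$ such that
$(F(\bar X_t)-\ell t)/\sqrt t$ converges in law. For acylindrically hyperbolic
groups, $F$ is a word length \cite[Theorems~1.1 and~4.2]{MS}. For Zariski dense
groups, $F(g)=\log\|g\|$ \cite[Theorem~1.1]{BQ}, and $\ell>0$ by Furstenberg's
theorem~\cite{Fur}.

Lemma~\ref{lem:clock} with $w=C\sqrt T$ now gives $b_o(T)\ge c/\sqrt T$ for large
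$T$. In both cases the quotient contains a nonabelian free group, so $\Gamma$ is
nonamenable and Theorem~\ref{thm:reduction}(a) applies.
\end{proof}

\section{Slow Divergence}

We now show that no power of $T$ can replace the logarithm in
Corollary~\ref{cor:main}.

\begin{thm}\label{thm:slow}
For every $\ee>0$ there is a nonamenable bipartite graph of maximum degree five
with $\sup_ob_o(t)=O(t^{-1}\log^{1+\ee}t)$. On this graph
$D(T)=O(\log^{2+\ee}T)$.
\end{thm}

The graph is a stack of trees whose density fluctuates on all scales, so that the
walk's progress in the trees says little about the time. It is a discrete analogue
of the rough shear flows of Wei~\cite{Wei}. The choice of amplitudes, and the
passage from a resolvent bound to a decay estimate, follow that paper. Constants
in this section depend only on $\ee$.

Let $a_j=a_1j^{-1-\ee}$ with $a_1>0$ and $\sum_{j\ge1}a_j\le1$. Put
$\Lambda(y)=\dist(y,\Z)$ and
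\[
 \theta(z)=\tfrac13+\sum_{j\ge1}a_j\Lambda(z/4^j)\in[\tfrac13,\tfrac56],
 \qquad z\in\Z .
\]
Rounding down the partial sums of $\theta$ gives $s\colon\Z\to\{0,1\}$ with
$|\sum_J(s-\theta)|<1$ for every finite interval $J$. In particular, $s$ takes the
value one among any three consecutive integers.

Let $\mathbb T$ be the $3$-regular tree. Our graph has vertex set
$\mathbb T\times\Z$. It has all \emph{vertical} edges from $(x,z)$ to $(x,z+1)$.
It has a \emph{horizontal} edge from $(x,z)$ to $(y,z)$ if $x\sim y$ and $s(z)=1$.
The graph is bipartite, and the degree at height $z$ is $d(z)=2+3s(z)$.

To see that it is nonamenable, let $A$ be finite and let $A_1$ be its part at
heights with $s=1$. At least $|A_1|$ horizontal edges leave $A$. Every other
vertex of $A$ is a vertical neighbor of $A_1$ or lies on a vertical edge of
$\partial A$. Hence $|A|\le3|\partial A|$.

We need one estimate on $s$. Let $L=4^j$. Obtain $\theta_j$ from $\theta$ by
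replacing $\Lambda(z/4^i)$ with its mean $\frac14$ for all $i\le j$. Then
$\theta_j$ has Lipschitz constant at most $a_j/L$, and
$|\sum_J(s-\theta_j)|\le1+\sum_{i\le j}a_i4^i\le Ca_jL$ for every interval $J$.
Therefore, for all $z_0\in\Z$ and $\lambda\ge1$,
\begin{equation}\label{eq:flat}
 \Big|\sum_{z\in J}\big(s(z)-\theta_j(z_0)\big)\Big|\le C\lambda^2a_jL
 \quad\text{for all intervals }J\subseteq[z_0-\lambda L,z_0+\lambda L].
\end{equation}

Start the walk at a vertex $o$ of height $z_0$. Let $Z_t$ be its height, $H_t$ its
number of horizontal steps, and $\nu_t$ the law of $(Z_t,H_t)$. Write
$\partial\nu_t=\nu_{t+2}-\nu_t$. Given $(Z_t,H_t)$, the tree coordinate is
distributed as a simple random walk on $\mathbb T$ after $H_t$ steps. Hence
\begin{equation}\label{eq:project}
 b_o(t)\le\|\partial\nu_t\|_1 .
\end{equation}
We have $\sum_n\nu_t(z,n)e^{in\xi}=P_\xi^t(z_0,z)$, where
\[
 (P_\xi g)(z)=\frac{g(z-1)+g(z+1)+3s(z)e^{i\xi}g(z)}{d(z)} .
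\]
The operator $P_\xi$ is a contraction for the norm $\|g\|^2=\sum_zd(z)|g(z)|^2$.
This norm is equivalent to the usual norm $\|g\|_2$. We write
$\nabla g(z)=g(z+1)-g(z)$ and $\Delta g(z)=g(z+1)-2g(z)+g(z-1)$.

\begin{lem}\label{lem:resolvent}
Let $0<|\xi|\le\pi/2$ and $\psi(\xi)=c|\xi|/\log^{1+\ee}(4/|\xi|)$ with $c$ small
enough. Then $\|(P_\xi-\zeta)g\|\ge\psi(\xi)\|g\|$ for all $g\in\ell^2(\Z)$ and all
complex $\zeta$ with $|\zeta|=1$.
\end{lem}

\begin{proof}
Let $\|g\|=1$ and $\eta=\|(P_\xi-\zeta)g\|$. We may assume that $\eta$ is smaller
than a suitable constant. We first linearize the problem. Write
$\langle P_\xi g,g\rangle=A+e^{i\xi}B$, where
\[
 B=3\sum_zs(z)|g(z)|^2\le\tfrac35,\qquad
 A=2\operatorname{Re}\sum_zg(z+1)\overline{g(z)}=1-B-\|\nabla g\|_2^2 .
\]
We have $|A|\le1-B-\|\nabla|g|\|_2^2$ and $|A|+B\ge1-\eta$. So
$\|\nabla|g|\|_2^2\le\eta$ and $|A|\ge c$. Every height is within distance one of
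a height with $s=1$. Hence $1\le C(B+\eta)$, and $B\ge c$.

Next, $\operatorname{Re}\big(\bar\zeta(A+e^{i\xi}B)\big)\ge1-\eta\ge|A|+B-\eta$,
that is,
\[
 |A|\,|\zeta-\sgn A|^2+B\,|\zeta-e^{i\xi}|^2\le2\eta .
\]
As $|\xi|\le\pi/2$, this forces $A>0$ and $\zeta=e^{i\omega}$ with
$\xi^2+\omega^2\le C\eta$. In particular $\|\nabla g\|_2^2\le\eta$. Expanding the
exponentials in $d\cdot(P_\xi-\zeta)g$, we find
\begin{equation}\label{eq:linear}
 \Delta g+iUg=\rho,\qquad\|\rho\|_2\le C\eta,
\end{equation}
where $U=\beta s-2\omega$ and $\beta=3(\xi-\omega)$.

Suppose first that $|\xi-\omega|\le|\xi|/5$. Then
$|U+2\xi|=d\,|\xi-\omega|\le|\xi|$, so $U$ has constant sign and $|U|\ge|\xi|$.
Multiply~\eqref{eq:linear} by $\bar g$, sum, and take imaginary parts. This gives
$|\xi|\le C\eta$, and we are done.

So assume $|\beta|\ge3|\xi|/5$. Let $j$ be minimal with $|\xi|a_j16^j\ge1$, and
put $L=4^j$. Since $\xi$ is small, $j$ is large. Moreover $j\le C\log(4/|\xi|)$
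and $L^{-2}\ge|\xi|a_j/16$. It remains to show that $\eta\ge cL^{-2}$.

Consider a block $I=\{y,\dots,y+L-1\}$ with $y\in L\Z$. For $m=1,2,3$ define the
tent function
\[
 \chi_m(z)=\big(1-|4(z-y)/L-m|\big)_+ .
\]
Each $\chi_m$ is supported in $I$, has sum $L/4$, and is an average of indicator
functions of intervals. The function $\chi_*=\chi_1-2\chi_2+\chi_3$ is orthogonal
to all functions that are affine on $I$ or have period $L/4$. It is therefore
orthogonal to every term of $\theta$ except the $j$-th, and
\[
 \sum\chi_*\theta=-\tfrac12a_j\sum\chi_2^2\le-a_jL/16 .
\]
Replacing $\theta$ by $s$ changes the sum by at most $4$, while $a_jL$ is large.
Hence one of the three tents, say $\chi$, satisfies
\[
 \mu:=\Big|\sum\chi U\Big|\ge c|\beta|a_jL\ge c/L .
\]

Let $\bar U=\beta\theta_j(y)-2\omega$. By~\eqref{eq:flat},
$|\sum_J(U-\bar U)|\le C\mu$ for all intervals $J\subseteq I$. Averaging gives
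$|\sum\chi(U-\bar U)|\le C\mu$, and hence $|\bar U|L\le C\mu$. It follows that
$|\sum_JU|\le C\mu$ for all these intervals. Averaging once more gives
$|\sum_J\chi U|\le C\mu$. By summation by parts, for every $z\in I$,
\[
 \Big|\sum\chi Ug-g(z)\sum\chi U\Big|\le C\mu\sum_I|\nabla g| .
\]
On the other hand, \eqref{eq:linear} gives
$i\sum\chi Ug=\sum\chi\rho+\sum\nabla\chi\,\nabla g$, and $|\nabla\chi|\le4/L$.
Using $\mu\ge c/L$, we conclude that
\[
 |g(z)|\le C\sum_I|\nabla g|+CL\sum_I|\rho|\qquad(z\in I).
\]
Square this, apply Cauchy--Schwarz, and sum over $z\in I$ and over all blocks. The
result is $1\le C(L^2\eta+L^4\eta^2)$, so $\eta\ge cL^{-2}$.
\end{proof}

From now on $t$ is large and $w=t/\log^{1+\ee}t$.

\begin{lem}\label{lem:l2}
For $r\in\{1,2\}$ and $t\le u\le2t$ we have
$\|\partial^r\nu_u\|_2\le Ct^{-1/4}w^{-r-1/2}$.
\end{lem}

\begin{proof}
We use three estimates, valid for $0<|\xi|\le\pi/2$ and $m\ge2$:
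\begin{gather*}
 \|P_\xi^m\|\le Ce^{-cm\psi(\xi)},\qquad \|P_\xi^m\one_{z_0}\|\le Cm^{-1/4},\\
 \|(P_\xi^2-I)^rP_\xi^m\|\le C(|\xi|+1/m)^r .
\end{gather*}

For the first, let $\kappa_l=\min(l,m-l)$ and $g_l=\kappa_lP_\xi^lg$ for
$0\le l\le m$, and let $g_l=0$ for all other $l$. Then
$g_{l+1}-P_\xi g_l=(\kappa_{l+1}-\kappa_l)P_\xi^{l+1}g$ for $0\le l<m$. Apply
Lemma~\ref{lem:resolvent} to $\sum_l\zeta^{-l}g_l$ and integrate over the unit
circle. By Parseval's identity,
\[
 \psi(\xi)^2\|P_\xi^mg\|^2\sum_l\kappa_l^2
 \le\psi(\xi)^2\sum_l\|g_l\|^2\le m\|g\|^2 .
\]
Thus $\|P_\xi^m\|\le C/(m\psi(\xi))$, and submultiplicativity gives exponential
decay.

For the second, note that $|P_\xi^m\one_{z_0}|\le P_0^m\one_{z_0}$ pointwise and
$\|P_0^m\one_{z_0}\|^2=d(z_0)P_0^{2m}(z_0,z_0)$. This return probability is
$O(m^{-1/2})$, uniformly in $z_0$, as it is on every infinite connected graph of
bounded degree with loops allowed \cite[Section~14]{Woess}.

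For the third we use Crouzeix's theorem~\cite{Cro}. It says that for a bounded
operator on a Hilbert space, the norm of a polynomial in the operator is at most
$11.08$ times the supremum of its modulus on the numerical range. The numerical
range of $P_\xi$ consists of the numbers $\zeta=A+e^{i\xi}B$ above. They satisfy
$|\zeta|\le1$ and $|\operatorname{Im}\zeta|\le|\xi|$, and hence
$|\zeta^2-1|\le1-|\zeta|^2+2|\xi|$. The estimate follows.

The law $\nu_u$ is supported on pairs $(z,n)$ with $z-z_0+n\equiv u\pmod2$. So the
modulus of the Fourier transform of $\partial^r\nu_u$ has period $\pi$ in $\xi$.
We use Parseval's identity, the symmetry of the matrix $d(z)P_\xi(z,z')$, and the
three estimates with $m=\lfloor t/3\rfloor$. They give
\[
 \|\partial^r\nu_u\|_2^2\le Ct^{-1/2}\int_0^{\pi/2}(\xi+1/t)^{2r}e^{-ct\psi(\xi)}\,d\xi .
\]
Since $t\psi(\xi)\ge cw\xi$ for $\xi\ge1/t$, the integral is $O(w^{-2r-1})$.
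\end{proof}

To pass from $\ell^2$ to $\ell^1$, we locate the mass of $\nu_u$.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Choose $j$ with $\sqrt t\le4^j<4\sqrt t$. Put $\bar\theta=\theta_j(z_0)$ and
$\ell=3\bar\theta/(2+3\bar\theta)$. Define $h\colon\Z\to\R$ by
\[
 h(z_0)=h(z_0+1)=0,\qquad -\Delta h=3s-\ell d=3(1-\ell)(s-\bar\theta).
\]
Then both $Z_u$ and $H_u-\ell u+h(Z_u)$ are martingales. Let $\lambda\ge1$ be an
integer. For $|z-z_0|\le\lambda\sqrt t+1$, inequality~\eqref{eq:flat} gives
$|\nabla h(z)|\le C\lambda^2w/\sqrt t$ and $|h(z)|\le C\lambda^3w$.

Stop both martingales when $|Z_u-z_0|$ exceeds $\lambda\sqrt t$, and apply Azuma's
inequality. It shows that for $t\le u\le t+2\lceil w\rceil$, the law $\nu_u$ has
mass at most $Ce^{-c\lambda^2}$ outside the box
\[
 \Omega_\lambda=\{(z,n):|z-z_0|\le\lambda\sqrt t,\ |n-\ell t|\le C\lambda^3w\}.
\]
This box has $O(\lambda^4w\sqrt t)$ points. By Lemma~\ref{lem:l2} and
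Cauchy--Schwarz,
\[
 \sum_{\Omega_\lambda}|\partial^r\nu_u|\le C\lambda^2w^{-r}\qquad(r=1,2).
\]
In particular, $\Omega_1$ contributes $O(1/w)$ to $\|\partial\nu_t\|_1$. On
$\Omega_{\lambda+1}\setminus\Omega_\lambda$ we use the identity
\[
 \partial\nu_t=\frac{\nu_{t+2m}-\nu_t}m-\frac1m\sum_{0\le l<l'<m}\partial^2\nu_{t+2l}
\]
with $m=\lceil w/\lambda^4\rceil$. It bounds the contribution of this set by
\[
 \frac{Ce^{-c\lambda^2}}m+\frac{C(m-1)\lambda^2}{w^2}
 \le\frac Cw\big(\lambda^4e^{-c\lambda^2}+\lambda^{-2}\big).
\]
Summing over $\lambda$ and using~\eqref{eq:project} gives $b_o(t)\le C/w$,
uniformly in $o$. The bound on $D(T)$ now follows from
Theorem~\ref{thm:reduction}(b).
\end{proof}

\section{Conclusion}

A graph can have bounded single vertex discrepancy only if it is amenable and its
random walk has zero speed. Among bipartite nonamenable graphs of bounded degree,
the fastest possible divergence is $\sqrt T$, and all trees in this class attain
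it. The slowest lies between $\log T$ and $\log^{2+\ee}T$.

We have not determined the exponent of this logarithm. On the graph of
Theorem~\ref{thm:slow} we have $S_o(t)=O(\log^{1+\ee}t)$, so the Shielding Theorem
cannot give a larger exponent than one. We also do not know whether every
nonamenable Cayley graph has discrepancy $\Omega(\sqrt T)$, or whether
Corollary~\ref{cor:main} holds when the rotor sequences and the vertex are
prescribed in advance. The characterization asked for in~\cite{CDFS} is now a
question about amenable graphs of zero speed.

\end{document}
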